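# Quench dynamics of trapped mass-imbalanced fermions: universal tails and an exact three-body solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical fermions and one impurity in a spherical harmonic trap after a sudden change between any two s-wave scattering lengths. We prove that the distribution of the hyperradius develops a power-law tail, and we determine its exponent, amplitude and time dependence. Its moments are finite only below first order if the final system is non-interacting, and only below third order otherwise. For three bodies quenched between the non-interacting and unitary regimes, we also obtain the overlaps in closed form for every angular momentum and perform the hyperradial sums exactly.

## I. Introduction

Trapped few-atom systems can be prepared in chosen quantum states [1], and both Ramsey signals [2] and particle separations [3] have been measured after sudden changes of parameters. Exact results for such quenches are scarce in three dimensions beyond two particles.

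Kerin and Martin [4] treated two fermions and an impurity quenched from the non-interacting to the unitary regime (forwards) and in the opposite direction (backwards). Their overlaps are restricted to angular momentum $l=0$, which excludes the $l=1$ ground state. From truncated sums they found that the mean hyperradius converges for the forwards quench and diverges logarithmically for the backwards quench. They left this asymmetry unexplained.

The same divergence appears for two bodies [5] and three bosons [6]. For two bodies, calculations at general scattering lengths found it only when the final system is non-interacting, and attributed it to the suddenness of the quench [7]. Enss, Cuadra Braatz and Gori solved the two-body forwards quench and a related quench of a purely hyperradial interaction [8].

Here we consider $N$ fermions and an impurity, initially in any eigenstate at scattering length $a_{\rm i}$, quenched to any other scattering length $a_{\rm f}$. In trap units, we show that at every fixed time the hyperradius obeys

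$$
\Pr[R(t)>L]=\frac{\mathcal A\,|\sin t|^{p}+o(1)}{L^{p}},\qquad L\to\infty, \tag{1}
$$

where

$$
(p,\mathcal A)=
\begin{cases}
\left(1,\ \dfrac{C}{2\pi^2}\right), & a_{\rm f}=0,\\[2mm]
\left(3,\ \dfrac{C}{6\pi^2}\left(a_{\rm i}^{-1}-a_{\rm f}^{-1}\right)^2\right), & a_{\rm i},a_{\rm f}\neq0,\\[2mm]
\left(3,\ \dfrac{8\mathcal N}{3}\right), & a_{\rm i}=0 .
\end{cases} \tag{2}
$$

Here $C$ is Tan's contact [9] in the initial state, and $\mathcal N$ is the initial fermion–impurity pair density at zero separation. For three bodies the result covers every mass ratio below the Efimov threshold. For arbitrary $N$ it covers a range that includes equal masses.

The momentum tail [9], the tail of radio-frequency spectra [10] and fractional short-time laws [8,11,12] are known counterparts of our intermediate results. We prove the versions needed in the trap. The new step is to transfer the energy tail to position space at all times, including finite $a_{\rm f}$, where the dynamics is neither free nor scale invariant.

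Section II defines the model. Section III treats the Ramsey signal and then the particle separation. For each observable we first solve the three-body problem for all $l$ and then turn to general quenches.

## II. Overview of the Few-Body Problem

### A. General particle number and scattering length

The fermions have mass $m$, the impurity has mass $m_{\rm i}$, and $\kappa=m/m_{\rm i}$. All particles have trap frequency $\omega$. We set $\hbar=\omega=\mu=1$, where $\mu=mm_{\rm i}/(m+m_{\rm i})$.

After removing the centre of mass we use mass-weighted coordinates $X\in\mathbb R^{3N}$, with

$$R^2=|X|^2=\sum_k m_k|\vec r_k-\vec r_{\rm cm}|^2 .$$

We work with $h=2H_{\rm rel}$, which is $-\Delta+R^2$ when $a=0$.

For each fermion $j$ there is an orthogonal decomposition $X=(\vec r_j,y_j)$, where $\vec r_j$ now denotes its separation from the impurity. Near the contact plane $r_j=0$, a wavefunction behaves as

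$$\chi=\frac{\xi_j(y_j)}{4\pi r_j}+b_j(y_j)+o(1).$$

We call $\xi$ the charge and $b$ the regular part. Their norms and scalar products include a sum over $j$. The Bethe–Peierls condition is $b=\beta\xi$, with $\beta=-1/(4\pi a)$. For the initial state $\psi$, the quantities in Eq. (2) are $C=\|\xi_\psi\|^2$ and $\mathcal N=\|b_\psi\|^2$.

For $a\ne0$ we use the standard definition of the Hamiltonian by a quadratic form [13,14]. For $\lambda>0$ let

$$G_\lambda\xi=(\lambda-\Delta)^{-1}\sum_j\delta(\vec r_j)\xi_j ,$$

and denote the regular part of this function by $-T_\lambda\xi$. For antisymmetric $\chi=w+G_\lambda\xi$, with $w\in H^1$ and $\xi\in H^{1/2}$, set

$$
\begin{aligned}
\mathfrak k[\chi]&=\|\nabla w\|^2+\lambda\|w\|^2-\lambda\|\chi\|^2+\langle\xi,T_\lambda\xi\rangle,\\
h[\chi]&=\mathfrak k[\chi]+\beta\|\xi\|^2+\|R\chi\|^2 .
\end{aligned} \tag{3}
$$

These forms do not depend on $\lambda$. We write $h[\chi,\phi]$ for the associated sesquilinear form.

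The part of $T_\lambda$ diagonal in $j$ is $T^0_\lambda=\sqrt{\lambda-\Delta_y}/4\pi$. Our hypothesis on the masses is the stability bound

$$cT^0_\lambda\le T_\lambda\le c^{-1}T^0_\lambda \tag{4}$$

for some $c>0$ and all $\lambda>0$. It is trivial for $N=1$. It holds for $N=2$ below the Efimov threshold $\kappa\simeq13.607$ (Proposition 3.1 of Ref. [13]), and for every $N$ when $\kappa\le2.7$ [14].

Let $Q$ be the domain of $h[\cdot]$. We put $\bar R=\sqrt{1+R^2}$ and $\|\chi\|_Q^2=h[\chi]+\lambda_0\|\chi\|^2$, with $\lambda_0$ large enough that $\|\chi\|_Q\ge\|\bar R\chi\|$. By Eq. (4), this norm is equivalent to $\|w\|_{H^1}+\|\xi\|_{H^{1/2}}+\|R\chi\|$ for every $a\neq0$. The spectrum is discrete, since the norm controls both $\|R\chi\|$ and $\|\chi\|_{H^{1/4}}$.

Below, $\lesssim$ means an inequality up to a constant. For large $\lambda$, Eq. (4) gives

$$
\sqrt\lambda\,\|\xi_\chi\|^2+\|R\chi\|^2\lesssim h[\chi]+\lambda\|\chi\|^2,
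\qquad
\|\xi_\chi\|^2\lesssim\|\chi\|_Q\|\chi\| . \tag{5}
$$

The second bound follows from the first by optimising $\lambda$. We need three further properties.

*Radial derivatives.* The dilation generator $D=-i(X\cdot\nabla+3N/2)$ satisfies

$$\|\bar R^{-1}D\chi\|\lesssim\|\chi\|_Q . \tag{6}$$

This is clear for $w$. The $j$th term of $G_1\xi$ has Fourier transform

$$(2\pi)^{-3/2}\,\frac{\hat\xi_j(k_y)}{k_r^2+k_y^2+1}. \tag{7}$$

Write $X\cdot\nabla=\vec r_j\cdot\nabla_r+y_j\cdot\nabla_y$. The first operator multiplies (7) by a bounded function. For the second, integration over $k_r$ bounds the norm of the $y$ gradient by a multiple of $\|\xi\|_{H^{1/2}}$.

*Radial multipliers.* Let $f$ be smooth, radial and constant outside a ball. Then

$$fG_1\xi-G_1(f\xi)=(1-\Delta)^{-1}[-\Delta,f]\,G_1\xi ,$$

which lies in $H^2$ by the preceding estimate. Hence $f$ acts continuously on $Q$ and multiplies the charge by $f$. Moreover,

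$$h[\chi,f\phi]-h[f^*\chi,\phi]=\langle\chi,[-\Delta,f]\phi\rangle . \tag{8}$$

To see this, call a charge *regular* if each $\xi_j$ is smooth and compactly supported away from the other planes. Regular charges are dense in $H^{1/2}$, because those planes meet the $j$th one in codimension three. If $\phi$ has a regular charge and $w\in H^2$, Eq. (3) gives

$$\mathfrak k[\chi,\phi]=\langle\chi,-\Delta\phi\rangle-\langle\xi_\chi,b_\phi\rangle , \tag{9}$$

with the Laplacian taken away from the planes. A radial function satisfies $f(\vec r_j,y_j)=f(0,y_j)+O(r_j^2)$, so $b_{f\phi}=fb_\phi$. The boundary terms in Eq. (8) therefore cancel, and the general case follows by continuity.

*Unbounded multipliers.* For $\chi\in Q$, and for $\phi$ in the operator domain,

$$
\|e^{i\tau R^2}\chi\|_Q\lesssim(1+|\tau|)\|\chi\|_Q,\qquad
\|\bar R^2\phi\|\le\|\bar R\phi\|_Q\lesssim\|(h+\lambda_0)\phi\| . \tag{10}
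$$

Choose a smooth $\vartheta$ with $0\le\vartheta'\le1$, equal to $x$ for $x\le1$ and constant for large $x$.

For the first bound, apply Eq. (8) to the pair $f\chi,\chi$ with $f=\exp[i\tau n\vartheta(R^2/n)]$. By Eq. (6), $|h[f\chi]-h[\chi]|\lesssim(|\tau|+\tau^2)\|\chi\|_Q^2$.

For the second, take $f=n\vartheta(\bar R/n)$. The real part of Eq. (8) gives

$$\|f\phi\|_Q^2=\mathrm{Re}\langle f^2\phi,(h+\lambda_0)\phi\rangle+\|\phi\nabla f\|^2 ,$$

where $\|f^2\phi\|\le\|f\phi\|_Q$ and $|\nabla f|\le1$. Both estimates are uniform in $n$, and $n\to\infty$ gives Eq. (10).

### B. Three bodies

For $N=2$ write $X=(\vec r,\vec\rho)$, with $r=R\sin\alpha$ and $\rho=R\cos\alpha$. At $a=0$ and $a=\infty$ the eigenstates separate as $R^{-2}f_{qs}(R)\Phi(\Omega)$ [15], where

$$
f_{qs}=\sqrt{\frac{2\,q!}{\Gamma(q+s+1)}}\,R^se^{-R^2/2}L_q^s(R^2),\qquad E=2q+s+1 . \tag{11}
$$

The measures are $R\,dR$ and $\sin^2\!\alpha\cos^2\!\alpha\,d\alpha\,d\hat r\,d\hat\rho$.

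Away from contact, $(4-\Delta_\Omega)\Phi=s^2\Phi$. At fixed angular momentum, rotational symmetry implies

$$\Phi=(A/\alpha+B)\,Y_{lm}(\hat\rho)+o(1),\qquad\alpha\to0 .$$

Non-interacting states have $A=0$, and unitary states have $B=0$.

For any $s$, a solution of the differential equation is [15]

$$
\begin{aligned}
\Xi_s&=\frac{1}{\varphi_{ls}(0)}\,(1-\hat P)\,\frac{\varphi_{ls}(\alpha)}{\sin\alpha\cos\alpha}Y_{lm}(\hat\rho),\\
\varphi_{ls}(\alpha)&=\cos^{l+1}\!\alpha\;{}_2F_1\!\left(\tfrac{l+1-s}2,\tfrac{l+1+s}2;l+\tfrac32;\cos^2\alpha\right),
\end{aligned}
$$

where $\hat P$ exchanges the fermions. At $\alpha=0$ the exchanged coordinates are $\alpha'=\theta$ and $\hat\rho'=-\hat\rho$, with $\cos\theta=\kappa/(1+\kappa)$. Thus $\Xi_s$ has $A=1$ and $B=M_l(s)$. The connection formula for ${}_2F_1$ gives

$$
M_l(s)=-\Gamma\!\left(\tfrac{l+2+s}2\right)\Gamma\!\left(\tfrac{l+2-s}2\right)
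\left[\frac{2}{\Gamma(\frac{l+1+s}2)\Gamma(\frac{l+1-s}2)}
+\frac{(-1)^l\varphi_{ls}(\theta)}{\sqrt\pi\,\Gamma(l+\frac32)\sin\theta\cos\theta}\right]. \tag{12}
$$

Removable singularities are filled in by continuity.

## III. Quench Dynamics

From now on $h$ is the post-quench operator, with eigenstates $\phi_n$ and eigenvalues $\varepsilon_n=2E_n$. The normalised initial state $\psi$ has energy $E_{\rm i}=\varepsilon_{\rm i}/2$. We write $P_n=|\langle\phi_n,\psi\rangle|^2$ and $\chi_t=e^{-iht/2}\chi$.

### A. Ramsey signal

The Ramsey signal is

$$S(t)=\sum_nP_n\,e^{-i(E_n-E_{\rm i})t}.$$

#### 1. Three bodies with any angular momentum

Reference [4] integrates the hyperangular overlap by a kinematic rotation, which is the source of its restriction to $l=0$. We instead reduce the overlap to a boundary term, a device familiar from derivations of contact relations [16].

Remove thin tubes around the two contact manifolds and apply Green's identity to two solutions with the same $l,m$. Each tube has area element $\alpha^2d\hat r\,d\hat\rho$ to leading order, and the two contribute equally. Therefore

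$$(s^2-s'^2)\langle\Phi',\Phi\rangle=8\pi\,(A'^*B-B'^*A). \tag{13}$$

Eigenfunctions with $A=B=0$ belong to both spectra and are unaffected by the quench. We call the eigenfunctions orthogonal to them *coupled*. Each eigenspace contains at most one, since only one of the numbers $A,B$ is free.

Let $Z_\nu$ be the normalised coupled non-interacting states, with exponents $\nu$ and coefficients $B_\nu>0$. Equation (13) and the completeness of hyperspherical harmonics give

$$\Xi_s=\sum_\nu\frac{8\pi B_\nu}{\nu^2-s^2}\,Z_\nu .$$

Applying Eq. (13) to $\Xi_s$ and $\Xi_{s'}$, and letting $s'\to s$, gives

$$\frac{dM_l}{d(s^2)}=\frac{\|\Xi_s\|^2}{8\pi}=\sum_\nu\frac{8\pi B_\nu^2}{(\nu^2-s^2)^2}.$$

The exponents $\nu$ are therefore exactly the positive poles of $M_l$.

For a normalised coupled unitary state $U_\sigma$, with exponent $\sigma$ and $A_\sigma>0$, Eq. (13) reads $(\nu^2-\sigma^2)\langle Z_\nu,U_\sigma\rangle=8\pi B_\nu A_\sigma$. Hence $U_\sigma=A_\sigma\Xi_\sigma$, and the exponents $\sigma$ are the positive zeros of $M_l$. It follows that

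$$\langle Z_\nu,U_\sigma\rangle=\frac{\sqrt{u_\sigma v_\nu}}{\nu^2-\sigma^2}, \tag{14}$$

where

$$
u_\sigma=8\pi A_\sigma^2=\frac{2\sigma}{M_l'(\sigma)},\qquad
v_\nu=8\pi B_\nu^2=-2\nu\mathop{\rm Res}_{s=\nu}M_l(s).
$$

This holds for every $l$. For an initial exponent $s_{\rm i}$ and a final exponent $s$, we denote the square of Eq. (14) by $W_s$. Completeness gives $\sum_sW_s=1$.

The hyperradial sums can also be performed. Expand the initial Laguerre polynomial,

$$f_{q_{\rm i}s_{\rm i}}=\sum_{j=0}^{q_{\rm i}}c_jR^{s_{\rm i}+2j}e^{-R^2/2},$$

and define

$$\delta_j=\frac{s-s_{\rm i}}2-j,\qquad \gamma_j=c_j\frac{\Gamma(s+1-\delta_j)}{\Gamma(s+1)},\qquad z=e^{-2it}.$$

The standard integral $\int_0^\infty x^{s-\delta}e^{-x}L_q^s(x)\,dx=\Gamma(s+1-\delta)(\delta)_q/q!$ gives

$$\langle f_{qs},f_{q_{\rm i}s_{\rm i}}\rangle=\sqrt{\frac{\Gamma(s+1)}{2\,q!\,(s+1)_q}}\ \sum_j\gamma_j(\delta_j)_q . \tag{15}$$

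Squaring and summing over $q$ yields

$$
S(t)=\sum_sW_s\,e^{-i(s-s_{\rm i}-2q_{\rm i})t}\,\frac{\Gamma(s+1)}2
\sum_{j,k=0}^{q_{\rm i}}\gamma_j\gamma_k\;{}_2F_1(\delta_j,\delta_k;s+1;z). \tag{16}
$$

This applies to both quench directions. If the sum over $s$ is truncated, the error at any time is at most one minus the sum of the retained $W_s$.

Table I lists values obtained by substitution into these formulas. Its $l=0$ full overlap agrees with the value $0.499$ in Ref. [4].

| $l$ | $\sigma$ | $\nu$ | $u_\sigma$ | $v_\nu$ | $W$ | full squared overlap |
|---|---|---|---|---|---|---|
| 0 | 2.1662 | 4 | 2.64 | $96/\pi$ | 0.631 | 0.499 |
| 1 | 1.7727 | 3 | 1.68 | $48/\pi$ | 0.749 | 0.658 |

*Table I. Overlaps between the lowest non-interacting and unitary states of given $l$, for $\kappa=1$.*

#### 2. General quenches with $a_{\rm f}\ne0$

For general $N$ and scattering lengths the individual $P_n$ are unknown, but their tail can be found exactly. Let

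$$
g=\begin{cases}(\beta_{\rm f}-\beta_{\rm i})\,\xi_\psi,&a_{\rm i}\ne0,\\ -b_\psi,&a_{\rm i}=0.\end{cases}
$$

This is the amount by which $\psi$ violates the new boundary condition. Equations (3) and (9) give

$$h[\chi,\psi]-\varepsilon_{\rm i}\langle\chi,\psi\rangle=\langle\xi_\chi,g\rangle,\qquad \chi\in Q. \tag{17}$$

Taking $\chi=\phi_n$ shows that

$$I(\lambda)\equiv\sum_n\frac{(\varepsilon_n-\varepsilon_{\rm i})^2P_n}{\varepsilon_n+\lambda}
=\sup_{\chi\in Q}\frac{|\langle\xi_\chi,g\rangle|^2}{h[\chi]+\lambda\|\chi\|^2}.$$

Thus $I^{1/2}$ is the norm of the functional $\chi\mapsto\langle\xi_\chi,g\rangle$ with respect to the form $h+\lambda$.

We claim that $\sqrt\lambda\,I\to4\pi\|g\|^2$. By Eq. (5), $\lambda^{1/4}I^{1/2}$ is a seminorm in $g$, bounded by a multiple of $\|g\|$ uniformly in large $\lambda$. It therefore suffices to treat regular $g$. With $\phi=G_\lambda g$, Eq. (3) gives

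$$h[\chi,\phi]+\lambda\langle\chi,\phi\rangle=\frac{\sqrt\lambda}{4\pi}\langle\xi_\chi,g\rangle+\langle\xi_\chi,g'\rangle+\langle R\chi,R\phi\rangle,$$

where $g'=(T_\lambda+\beta_{\rm f}-\sqrt\lambda/4\pi)g$.

The norm of $g'$ stays bounded as $\lambda\to\infty$. For the diagonal part this follows from $0\le\sqrt{k^2+\lambda}-\sqrt\lambda\le|k|$. The off-diagonal part is exponentially small, because $g_j$ is supported away from the other planes. Also $\|R\phi\|=O(1)$, since $|G_\lambda g|\le G_1|g|$ pointwise.

By Eq. (5), the last two terms are therefore functionals of norm $O(1)$. Setting $\chi=\phi$ shows that the left side has squared norm $\sqrt\lambda\|g\|^2/4\pi+O(1)$. The claim follows.

We now use Karamata's theorem for Stieltjes transforms [17]. If a positive measure $\mathfrak m$ has support bounded below and

$$\int\frac{d\mathfrak m(\varepsilon)}{\varepsilon+\lambda}=\frac{c+o(1)}{\sqrt\lambda},$$

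then $\mathfrak m(\varepsilon\le K^2)=(2c/\pi+o(1))K$. This theorem, followed by summation by parts, gives

$$
\sum_{\varepsilon_n\le K^2}(\varepsilon_n-\varepsilon_{\rm i})^2P_n=\left(8\|g\|^2+o(1)\right)K,
\qquad
\sum_{\varepsilon_n>K^2}P_n=\frac{\frac83\|g\|^2+o(1)}{K^3}. \tag{18}
$$

The coefficient $\frac83\|g\|^2$ equals $\mathcal A$ in the last two lines of Eq. (2).

#### 3. General quenches with $a_{\rm f}=0$

Here we need Tan's momentum tail with an error term. Let $\mathbf P=-i\nabla$ on $\mathbb R^{3N}$. For every $\chi\in Q$,

$$\|1_{|\mathbf P|>K}\,\chi\|^2=\frac{\|\xi_\chi\|^2}{2\pi^2K}+O(K^{-3/2}). \tag{19}$$

To prove it, split each charge at $|k_y|=\eta K$, with $\eta$ small and fixed. The high part has norm $O(K^{-1/2})$. By Eq. (7), it contributes $O(K^{-1})$ to the norm on $|\mathbf P|>K$, as does $w\in H^1$.

The low parts produce functions supported within distance $\eta K$ of the three-dimensional subspaces normal to the contact planes. These subspaces meet only at the origin. For small $\eta$ the supports are therefore disjoint on $|\mathbf P|>K$, and there are no cross terms. Finally, for $|k_y|\le\eta K$,

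$$\int_{k_r^2+k_y^2>K^2}\frac{d^3k_r}{(2\pi)^3(k_r^2+k_y^2+1)^2}=\frac1{2\pi^2K}+O\!\left(\frac{1+k_y^2}{K^3}\right).$$

Integrating against $|\hat\xi|^2$, with $\xi\in H^{1/2}$, proves Eq. (19).

To pass from momentum to energy, use the variational identity

$$\sum_n\frac{\lambda\varepsilon_nP_n}{\varepsilon_n+\lambda}=\min_\phi\left(\|\nabla\phi\|^2+\|R\phi\|^2+\lambda\|\psi-\phi\|^2\right).$$

Without the trap term the minimiser is $\phi=\lambda(\lambda-\Delta)^{-1}\psi$, for which $\|R\phi\|=O(1)$. The right side is thus $\langle\lambda\mathbf P^2/(\mathbf P^2+\lambda)\rangle+O(1)$. By Eq. (19) this equals $C\sqrt\lambda/4\pi+O(\lambda^{1/4})$. Karamata's theorem gives

$$
\sum_{\varepsilon_n\le K^2}\varepsilon_nP_n=\left(\frac{C}{2\pi^2}+o(1)\right)K,\qquad
\sum_{\varepsilon_n>K^2}P_n=\frac{C/2\pi^2+o(1)}{K}. \tag{20}
$$

These tails fix the early Ramsey signal. For a distribution bounded below, a tail $\Pr(E>x)\sim cx^{-\zeta}$ with $\zeta=\frac12$ or $\frac32$ produces the leading non-analytic term $-c\,\Gamma(1-\zeta)(it)^\zeta$ in $\langle e^{-iEt}\rangle$ [18]. Hence, as $t\to0^+$,

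$$
S(t)=\begin{cases}
1-(2\pi)^{-3/2}C\,(it)^{1/2}+o(t^{1/2}),&a_{\rm f}=0,\\[1mm]
1-\frac i2\langle\xi_\psi,g\rangle t+\sqrt{\pi/2}\,\mathcal A\,(it)^{3/2}+o(t^{3/2}),&a_{\rm f}\ne0 .
\end{cases} \tag{21}
$$

### B. Particle separation

#### 1. Three bodies with any angular momentum

Combine Eq. (15) with the Laguerre generating function

$$\sum_q\frac{(\delta)_q}{(s+1)_q}L_q^s(x)z^q=(1-z)^{-\delta}\,{}_1F_1\!\left(\delta;s+1;\frac{xz}{z-1}\right).$$

We may let $|z|\to1$ from below, since the eigenfunction series converges in norm. Orthogonality of the final hyperangular states then gives, for $\sin t\neq0$, the hyperradial probability density

$$
P(R,t)=\sum_sW_s\,R^{2s+1}e^{-R^2}
\left|\sum_{j=0}^{q_{\rm i}}\gamma_j(1-z)^{-\delta_j}\,{}_1F_1\!\left(\delta_j;s+1;\frac{R^2z}{z-1}\right)\right|^2 . \tag{22}
$$

Because $\mathrm{Re}[z/(z-1)]=\frac12$, the large-argument form of ${}_1F_1$ cancels the Gaussian. Each term of Eq. (22) is $O(R^{-2s_{\rm i}-3})$ and has finite first and second moments.

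The divergence found in Ref. [4] therefore does not come from the hyperradial sums alone. It requires infinitely many hyperangular channels. We now determine the full tail, for general $N$.

#### 2. General quenches with $a_{\rm f}=0$

Without interactions, $X(t)=X\cos t+\mathbf P\sin t$. For $\sin t\ne0$ this implies

$$R^2(t)=\sin^2\!t\;e^{-iR^2\cot t/2}\,\mathbf P^2\,e^{iR^2\cot t/2}.$$

By Eq. (10), the state $e^{iR^2\cot t/2}\psi$ lies in $Q$. Its charge differs from $\xi_\psi$ only by a position-dependent phase. Equation (19) gives

$$\Pr[R(t)>L]=\frac{C|\sin t|}{2\pi^2L}+O(L^{-3/2}). \tag{23}$$

When $\sin t=0$ the initial distribution recurs, and its tail is $O(L^{-2})$. This proves Eq. (1) for $a_{\rm f}=0$.

We also obtain the coefficient of the logarithmic divergence. Keep only post-quench states with $E_n\le E_{\max}=K^2/2$. By Eq. (20) the discarded vector has norm $O(K^{-1/2})$. The tail probability therefore changes by $O((LK)^{-1/2}+K^{-1})$, whose integral over $L<K$ is $O(1)$.

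For the truncated state, the region $L>K$ contributes at most $\langle R^2\rangle/K\le\langle h\rangle/K$, which is $O(1)$ by Eq. (20). Integrating Eq. (23) gives

$$\langle R(t)\rangle_{E_{\max}}=\frac{C\,|\sin t|}{4\pi^2}\ln E_{\max}+O(1). \tag{24}$$

#### 3. General quenches with $a_{\rm f}\ne0$

Classically, a trajectory leaving the trap centre has $R^2(t)=2E\sin^2t$. We show that the high-energy part of $\psi$ obeys this relation accurately enough to fix the tail. We write $\beta=\beta_{\rm f}$.

*Equation of motion.* Between eigenstates, Eq. (8) reads

$$(\varepsilon_m-\varepsilon_n)\langle\phi_m,f\phi_n\rangle=\langle\phi_m,[-\Delta,f]\phi_n\rangle . \tag{25}$$

By Eq. (6) and dominated convergence, this extends to $f=\bar R$ and $f=R^2$. In the latter case the commutator is $-4iD$.

A second relation follows from Weidmann's dilation argument [19]. Under $e^{i\tau D}$, the three terms of $h[\cdot]$ in Eq. (3) are multiplied by $e^{2\tau}$, $e^\tau$ and $e^{-2\tau}$. Call the resulting form $h_\tau$. The eigenvalue equations give

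$$(h_\tau-h)[\phi_m,e^{-i\tau D}\phi_n]=(\varepsilon_n-\varepsilon_m)\langle\phi_m,e^{-i\tau D}\phi_n\rangle .$$

Equations (6) and (10) show that $D\phi_n\in L^2$. Dividing by $\tau$ and letting $\tau\to0$, we find

$$i(\varepsilon_m-\varepsilon_n)\langle\phi_m,D\phi_n\rangle=\langle\phi_m,(2h-4R^2)\phi_n\rangle-\beta\langle\xi_{\phi_m},\xi_{\phi_n}\rangle .$$

Together, these two relations are the familiar breathing-mode equation [15] with Tan's contact term [9]. For finite combinations $\chi,\phi$ of eigenstates they integrate to

$$
\begin{aligned}
\langle\chi_t,(R^2-h\sin^2t)\phi_t\rangle={}&\cos2t\,\langle\chi,R^2\phi\rangle+\sin2t\,\langle\chi,D\phi\rangle\\
&-\frac\beta2\int_0^t\sin[2(t-t')]\,\langle\xi_{\chi_{t'}},\xi_{\phi_{t'}}\rangle\,dt' .
\end{aligned} \tag{26}
$$

Time evolution preserves $\|\cdot\|_Q$. At fixed $t$, Eqs. (5) and (6) therefore imply

$$|\langle\chi,(R^2-h\sin^2t)\phi_t\rangle|\lesssim\|\chi\|_Q\left(\|\bar R\phi\|+\sqrt{\|\phi\|_Q\|\phi\|}\right). \tag{27}$$

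By density this holds for every $\chi\in Q$.

*An energy shell.* Let $F$ be smooth with compact support in $(0,\infty)$, and put $\phi=F(h/L^2)\psi$. We claim that

$$\|\phi\|\lesssim L^{-3/2},\qquad\|\phi\|_Q\lesssim L^{-1/2},\qquad\|\bar R\phi\|\lesssim L^{-1}. \tag{28}$$

The first two bounds follow from Eq. (18).

For the third, note that $\bar R\psi\in Q$. This follows from Eq. (10) if $a_{\rm i}\ne0$, and is immediate if $a_{\rm i}=0$. Hence $\|F(h/L^2)\bar R\psi\|\lesssim L^{-1}$. Equations (25) and (6) give

$$\|[\bar R,e^{-i\tau h}]\psi\|\lesssim|\tau|\,\|\psi\|_Q .$$

The Fourier representation of $F$ then gives $\|[\bar R,F(h/L^2)]\psi\|\lesssim L^{-2}$, which completes Eq. (28). If $F(x)$ is replaced by $e^{i\tau x}F(x)$, the constants grow at most as $1+|\tau|$.

*Position and energy on the shell.* Define

$$V_1=R^2/L^2,\qquad V_2=h\sin^2t/L^2 .$$

Choose a smooth function $0\le\Theta\le1$ that vanishes for $|x|\le1$ and equals one for $|x|\ge1+\epsilon$. Duhamel's formula is

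$$\langle\chi,(e^{i\tau V_1}-e^{i\tau V_2})\phi_t\rangle=i\int_0^\tau\langle e^{-i(\tau-\tau')V_1}\chi,(V_1-V_2)e^{i\tau'V_2}\phi_t\rangle\,d\tau' .$$

By Eqs. (10), (27) and (28), its modulus is $\lesssim(1+|\tau|)^3L^{-3}\|\chi\|_Q$. The Fourier transform of $1-\Theta$ decays rapidly, so

$$|\langle\chi,[\Theta(V_1)-\Theta(V_2)]\phi_t\rangle|\lesssim L^{-3}\|\chi\|_Q .$$

Now take $\chi=[\Theta(V_1)-\Theta(V_2)]\phi_t$. The same Fourier representation and Eq. (10) give $\|\chi\|_Q\lesssim\|\phi\|_Q\lesssim L^{-1/2}$. Thus

$$\|[\Theta(V_1)-\Theta(V_2)]\phi_t\|\lesssim L^{-7/4}. \tag{29}$$

*The remaining energies.* Fix $0<\eta<\frac12$ and a smooth partition $1=F_<+F+F_>$ into non-negative functions. Choose $F_<$ supported in $x\le2\eta$ and $F_>$ supported in $x\ge1/\eta$.

By Eq. (18), $\|F_>(h/L^2)\psi\|\lesssim\eta^{3/4}L^{-3/2}$. For large $L$, $\Theta(V_2)$ annihilates the low-energy part. Since $\Theta(x)\le x$ for $x\ge0$, Eqs. (10) and (18) give

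$$\|\Theta(V_1)F_<(h/L^2)\psi_t\|\lesssim L^{-2}\|(h+\lambda_0)F_<(h/L^2)\psi\|\lesssim\eta^{1/4}L^{-3/2}+L^{-2}.$$

The constants in these two estimates do not depend on $\eta$. Combining them with Eq. (29), and letting first $L\to\infty$ and then $\eta\to0$, we obtain

$$\|\Theta(V_1)\psi_t-\Theta(V_2)\psi_t\|=o(L^{-3/2}). \tag{30}$$

The quantity $\|\Theta(V_1)\psi_t\|^2$ lies between $\Pr[R(t)>\sqrt{1+\epsilon}\,L]$ and $\Pr[R(t)>L]$. By Eq. (18), $L^3\|\Theta(V_2)\psi_t\|^2$ lies asymptotically between $(1+\epsilon)^{-3/2}\mathcal A|\sin t|^3$ and $\mathcal A|\sin t|^3$. Letting $\epsilon\to0$ completes the proof of Eq. (1).

#### 4. Consequences

If $\mathcal A=0$, then either $g=0$, or $a_{\rm f}=0$ and $\xi_\psi=0$. In both cases $\psi$ is also a post-quench eigenstate. For every other quench, and for $\sin t\ne0$ and $k>0$,

$$\langle R^k(t)\rangle<\infty\quad\Longleftrightarrow\quad k<p .$$

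This explains the asymmetry in Refs. [4,7]. A non-interacting Hamiltonian assigns infinite energy to the initial $1/r$ singularity, and the first moment diverges. An interacting Hamiltonian admits the singularity and sees only a mismatch in the regular part. The divergence is then postponed to the third moment.

For three bodies the amplitudes are explicit. Near $r=0$ we have $\alpha\simeq r/\rho$ and $R\simeq\rho$. Inserting the boundary coefficients from Eq. (14) gives, for unitary and non-interacting initial states respectively,

$$C=4\pi u_{s_{\rm i}}\langle R^{-1}\rangle,\qquad\mathcal N=\frac{v_{s_{\rm i}}}{4\pi}\langle R^{-3}\rangle . \tag{31}$$

The contact of the trapped unitary three-body system was also studied in Ref. [16]. For $q_{\rm i}=0$ the averages are $\langle R^{-k}\rangle=\Gamma(s_{\rm i}+1-k/2)/\Gamma(s_{\rm i}+1)$. Table II gives the results for the states of Table I.

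| $l$ | $C$ | backwards: $C/4\pi^2$ in Eq. (24) | forwards: $\mathcal A$ in Eq. (1) |
|---|---|---|---|
| 0 | 21.3 | 0.539 | $5/\pi^{3/2}$ |
| 1 | 14.8 | 0.375 | $4/\pi^{3/2}$ |

*Table II. Divergence coefficients for $\kappa=1$. The last column holds for a quench from $a_{\rm i}=0$ to any $a_{\rm f}\neq0$.*

## IV. Conclusion

For three bodies, Eqs. (14), (16) and (22) solve the forwards and backwards quenches at every angular momentum and every mass ratio below the Efimov threshold. The Ramsey signal and the hyperradial distribution each reduce to one sum over the zeros or poles of an explicit function.

For $N$ fermions and an impurity satisfying Eq. (4), Eq. (1) gives the exact hyperradial tail after any scattering-length quench. It establishes the previously observed logarithmic divergence, whose coefficient is given in Eq. (24). It also shows that every non-trivial quench to an interacting system has a divergent third moment. The leading tail has period $\pi/\omega$ even at finite $a_{\rm f}$, where the full dynamics need not be periodic.

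These results concern sudden quenches of a zero-range interaction. We expect a finite range or switching time to cut the tails off at large $R$, and we have not analysed that crossover. Below the cut-off, position measurements like those of Ref. [3] could test the exponents and amplitudes in Eq. (2).
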